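\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\tL}{\tilde{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Commuting Flows and the Tri-Hamiltonian Structure\\ of the Ablowitz-Ladik Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
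\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Liu, Qu and Zhang on the local tri-Hamiltonian structure of the Ablowitz-Ladik hierarchy and its central invariants. The Jacobi identity for all linear combinations of the three operators is deduced from two facts: the flows commute, and no nonzero vector field supported on finitely many lattice sites preserves all the Hamiltonians. No Schouten bracket has to be expanded. The central invariants of the six associated bihamiltonian structures, among them the value $\frac1{24}$, are read off from one quadratic equation.
\vskip 0.3cm
\noindent{\bf Keywords}\ \ Ablowitz-Ladik hierarchy; relativistic Toda lattice; tri-Hamiltonian structure; Jacobi identity; central invariant
\end{abstract}

\tableofcontents

\section{Introduction}

Ablowitz and Ladik \cite{AL} introduced their lattice as an integrable discrete version of the nonlinear Schr\"odinger equation. Its hierarchy entered Gromov-Witten theory through the conjecture of Brini on local $\mathbb{CP}^1$ \cite{Brini}, and its dispersionless limit is governed by a generalized Frobenius manifold \cite{BCR}; see \cite{LWZ} for later developments. In suitable variables $P,Q$ the spectral problem of the hierarchy reads
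\[
(\Lm-P)\phi=z\,(1-Q\Lm^{-1})\phi,
\]
where $\Lm$ is the shift operator. Li, Liu, Qu and Zhang \cite{LLQZ} proved that in these variables the flows are Hamiltonian with respect to three compatible local operators $\cP_1,\cP_2,\cP_3$, and they found the central invariants of every pair $(\cP_a,\cP_b)$. In particular, $(\cP_1,\cP_2)$ is a deformation of the bihamiltonian structure of that Frobenius manifold with both central invariants equal to $\frac1{24}$. Our aim is a simpler proof of these results.

The three brackets are also known in the theory of the relativistic Toda lattice, where they go back to Oevel, Fuchssteiner, Zhang and Ragnisco \cite{OFZR}; see \cite[Sec.\,15]{Suris}. In that setting they have been studied by means of recursion operators and master symmetries \cite{OFZR, Damianou} and, for the finite lattice, of Poisson brackets on rational functions \cite{FG}. The proof in \cite{LLQZ} rests on the vanishing of six Schouten brackets, which is checked by expansion in super variables. The recent generalizations \cite{QZ, ZZL} use the same technique. Some of these checks can be replaced by the general theory of recursion operators, but one must then still establish a first compatible pair and deal with the inverse of a degenerate operator.

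We argue in the opposite direction, from the flows to the brackets. The operator $\cP_2$ has constant coefficients in the variables $\log P,\log Q$, so it is Hamiltonian, and the recursion relation between the flows shows that they commute. Hence the Jacobi tensor of any linear combination of $\cP_1,\cP_2,\cP_3$ vanishes when two of its three arguments are Hamiltonians of the hierarchy. This tensor is local, and the Hamiltonians detect every variation of $P,Q$ at finitely many sites, so the tensor is zero. The argument uses nothing about $\cP_1$ and $\cP_3$ except that they are local, are antisymmetric and produce the flows. It needs no master symmetry, no inverse of a Hamiltonian operator and no initial compatibility check.

The remaining steps are short as well. We derive a single recursion which gives the three representations of the positive and negative flows together. Its symbol has the characteristic equation
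\[
(z+P)^2=4zQ\cosh^2(\xi/2),
\]
from which all the central invariants follow. Another computation of the invariants of $(\cP_1,\cP_2)$ and $(\cP_2,\cP_1)$, which uses generating kernels and covers a larger family of hierarchies, is given in \cite{LQW}.

Several ingredients have precedents. Kersten, Krasil'shchik and Verbovetsky \cite{KKV} showed that the Jacobi identity and compatibility are automatic for variational bivectors on evolutionary PDEs whose symbol satisfies a nondegeneracy condition. A related passage from an infinite commuting hierarchy to the Nijenhuis property of its recursion operator occurs in \cite{CMW}. We do not use these results. Their place is taken by Lemma \ref{lem-Z}, a form of the classical reconstruction of a tridiagonal matrix from two consecutive characteristic polynomials. The involutivity argument is that of Lenard and Magri \cite{Magri}, the formula for the gradients is as in \cite{LLQZ}, and the description of central invariants by symbols is known \cite{DLZ08, FL}. We prove each of these in the form needed.

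Sec.\,2 fixes the notation, and Sec.\,3 gives the three representations of the flows. The Jacobi identity is proved in Sec.\,4. Sec.\,5 treats the central invariants and the dispersionless limit, Sec.\,6 treats the symmetry that exchanges $\cP_1$ and $\cP_3$, and Sec.\,7 contains final remarks.

\section{The Ablowitz-Ladik hierarchy}

Let $\cA=\mathbb{C}[P_n^{\pm1},Q_n\mid n\in\mathbb{Z}]$, and let $\Lm$ be the shift $n\mapsto n+1$. We write $P=P_0$, $Q=Q_0$ and $f^\pm=\Lm^{\pm1}(f)$. A local functional is a formal sum $H=\sum_n\Lm^n(h)$ whose density $h$ is taken modulo $(\Lm-1)\cA$. Besides the elements of $\cA$ we allow the density $\log P$. The partial derivatives of $H$ are finite sums, and $\nabla H=(\p H/\p P_0,\,\p H/\p Q_0)^T$ is the vector of its variational derivatives.

We identify a Laurent series $X=\sum_j x_j\Lm^j$, either in $\Lm^{-1}$ or in $\Lm$, with the infinite matrix $X(n,n+j)=\Lm^n(x_j)$. Put
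\[
X_+=\sum_{j\ge0}x_j\Lm^j,\qquad X_-=X-X_+,\qquad \Tr X=\sum_n X(n,n).
\]
The local functional $\Tr[X,Y]$ vanishes for two series of the same kind. Let
\[
A=\Lm-P,\qquad B=1-Q\Lm^{-1},\qquad L=B^{-1}A,\qquad M=A^{-1}B,
\]
where $B^{-1}$ is expanded in nonnegative powers of $\Lm^{-1}$, and $A^{-1}$ in nonnegative powers of $\Lm$.

\begin{defn}
The positive and negative flows of the Ablowitz-Ladik hierarchy are
\begin{equation}\label{lax}
\frac{\p L}{\p t_k}=\frac1{(k+1)!}[(L^{k+1})_+,L],\qquad
\frac{\p L}{\p s_k}=\frac1{(k+1)!}[(M^{k+1})_-,L],\qquad k\ge0.
\end{equation}
\end{defn}

To treat both families together, put $\tL=AB^{-1}$, and for $k<0$ let $L^k$ and $\tL^k$ stand for $M^{-k}$ and $(BA^{-1})^{-k}$. The operators
\[
X_k=L^kB^{-1}\quad(k\ge0),\qquad X_k=M^{-k-1}A^{-1}\quad(k<0)
\]
then satisfy
\begin{equation}\label{X}
L^k=X_{k-1}A=X_kB,\qquad \tL^k=AX_{k-1}=BX_k\qquad\text{for all }k\in\mathbb{Z}.
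\end{equation}
In particular $\tL^kA=AL^k$ and $\tL^kB=BL^k$. We define derivations $V_k$ of $\cA$, commuting with the shift, by
\begin{align}
V_k(A)&=(\tL^k)_+A-A(L^k)_+=A(L^k)_--(\tL^k)_-A,\label{VA}\\
V_k(B)&=(\tL^k)_+B-B(L^k)_+=B(L^k)_--(\tL^k)_-B.\label{VB}
\end{align}
This makes sense, because comparison of the two expressions shows that \eqref{VA} contains only $\Lm^0$ and \eqref{VB} only $\Lm^{-1}$. With $a_k=L^k(0,0)$ and $b_k=\tL^k(0,0)$, the first expressions give
\begin{equation}\label{Vab}
V_k(P)=P(b_k-a_k),\qquad V_k(Q)=Q(b_k-a_k^-).
\end{equation}
We identify $V_k$ with the column $(V_k(P),V_k(Q))^T$. Note that $V_0=0$.

The operator $V_k(L)=B^{-1}\bigl(V_k(A)-V_k(B)L\bigr)$ equals $[(L^k)_+,L]$ for $k>0$ and $-[(L^k)_-,L]$ for $k<0$. Since $L=\Lm+Q-P+Q(Q^--P^-)\Lm^{-1}+\cdots$ determines $P$ and $Q$, the flows \eqref{lax} are
\begin{equation}\label{times}
\frac{\p}{\p t_k}=\frac{V_{k+1}}{(k+1)!},\qquad \frac{\p}{\p s_k}=-\frac{V_{-k-1}}{(k+1)!}.
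\end{equation}

\begin{ex}
From $a_1=Q-P$ and $b_1=Q^+-P$ we obtain the relativistic Toda lattice
\[
P_{t_0}=P(Q^+-Q),\qquad Q_{t_0}=Q(Q^+-Q^--P+P^-).
\]
\end{ex}

\section{Three representations of the flows}

In this section we derive a recursion for the gradients of the functionals
\[
\cH_0=\sum_n\log P_n,\qquad \cH_k=\frac1k\Tr L^k\quad(k\ne0).
\]
Introduce the scalar difference operators
\[
D=(\Lm-1)Q,\qquad S=(\Lm+1)Q,\qquad K=Q\Lm^{-1}-\Lm Q.
\]
Juxtaposition means composition, and the action on a function is written with parentheses. For the adjoint defined by $(f\Lm^j)^*=\Lm^{-j}f$ we have
\[
K^*=-K,\qquad S^*D=-D^*S=Q(\Lm-\Lm^{-1})Q.
\]
The three operators of \cite{LLQZ} are (see Remark \ref{rmk-sign} for the sign of the last one)
\begin{gather*}
\cP_1=\begin{pmatrix}K&-D\\ D^*&0\end{pmatrix},\qquad
\cP_2=\begin{pmatrix}0&PD\\ -D^*P&S^*D\end{pmatrix},\\[1ex]
\cP_3=\begin{pmatrix}-PKP&-PKS-P^2D\\ D^*P^2-S^*KP&\ D^*PS-S^*PD-S^*KS\end{pmatrix}.
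\end{gather*}
They are antisymmetric, and they are local, i.e.\ Laurent polynomials in $\Lm$ over $\cA$. They factorize as
\begin{equation}\label{fact}
\cP_a=\cE_a\,\cU,\qquad \cP_{a+1}=\cE_a\cW,\qquad a=1,2,
\end{equation}
where
\[
\cE_1=\begin{pmatrix}K&-1\\ D^*&0\end{pmatrix},\quad
\cE_2=\begin{pmatrix}0&P\\ -D^*P&S^*\end{pmatrix},\quad
\cU=\begin{pmatrix}1&0\\0&D\end{pmatrix},\quad
\cW=-\begin{pmatrix}P&S\\ KP&KS+PD\end{pmatrix}.
\]

\begin{thm}\label{thm-flows}
For every $k\in\mathbb{Z}$ we have
\begin{equation}\label{lenard}
V_k=\cP_1\nabla\cH_{k+1}=\cP_2\nabla\cH_k=\cP_3\nabla\cH_{k-1}.
\end{equation}
\end{thm}

\begin{proof}
From $\delta L=B^{-1}(\delta A-\delta B\,L)$ and $\delta M=A^{-1}(\delta B-\delta A\,M)$ we get
$\delta\cH_k=\Tr(X_{k-1}\delta A-X_k\delta B)$ for $k\neq0$. Hence $\nabla\cH_k=(p_k,q_k)^T$ with
\[
p_k=-X_{k-1}(0,0),\qquad q_k=X_k(-1,0).
\]
For $k=0$ these formulae give $(1/P,0)^T$, which is also correct. Put $r_k=X_{k-1}(0,-1)$. The $(0,0)$ entries of \eqref{X} are
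\begin{equation}\label{diag}
\begin{aligned}
a_k&=r_k+Pp_k=-p_{k+1}-(Qq_k)^+,\\
b_k&=r_k^++Pp_k=-p_{k+1}-Qq_k.
\end{aligned}
\end{equation}
Subtracting, we see that $r_k-Qq_k$ is shift invariant, hence a constant. If $P,Q,\Lm$ are given degree one, then $X_k$ and $r_k-Qq_k$ are homogeneous of degree $k$. As $r_0=q_0=0$, it follows that $r_k=Qq_k$ for all $k$. Now \eqref{diag} and \eqref{Vab} become
\begin{equation}\label{rec1}
p_{k+1}=-Pp_k-S(q_k),\qquad V_k(P)=PD(q_k),\qquad V_k(Q)=D^*(p_{k+1}).
\end{equation}
The second expression in \eqref{VA} gives another formula for $V_k(P)$:
\begin{equation}\label{rec2}
\begin{aligned}
V_k(P)&=(BX_k)(0,-1)-(X_kB)(1,0)\\
&=(r_{k+1}+Qp_{k+1}^-)-(r_{k+1}+Qp_{k+1})^+=K(p_{k+1})-D(q_{k+1}).
\end{aligned}
\end{equation}
Together, \eqref{rec1} and \eqref{rec2} say that
\[
V_k=\cP_1\nabla\cH_{k+1},\qquad \cU\nabla\cH_{k+1}=\cW\nabla\cH_k\qquad(k\in\mathbb{Z}).
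\]
Applying $\cE_1$ and $\cE_2$ to the last relation and using \eqref{fact}, we obtain \eqref{lenard}.
\end{proof}

The Hamiltonians used in \cite{LLQZ} are $H_k=\cH_{k+2}/(k+1)!$ for $k\ge-1$ and $G_k=-\cH_{-k}/(k+1)!$ for $k\ge0$. By \eqref{times}, the theorem gives for $k\ge0$
\begin{align*}
(P_{t_k},Q_{t_k})^T&=\cP_1\nabla H_k=\frac1{k+1}\cP_2\nabla H_{k-1}=\frac1{k(k+1)}\cP_3\nabla H_{k-2},\\
(P_{s_k},Q_{s_k})^T&=\cP_1\nabla G_k=(k+2)\cP_2\nabla G_{k+1}=(k+2)(k+3)\cP_3\nabla G_{k+2},
\end{align*}
where for $k=0$ the last member of the first line is to be read as $-\cP_3\nabla G_0$.

\begin{rmk}\label{rmk-sign}
By \eqref{fact} we have formally $\cP_3=\cP_2\cP_1^{-1}\cP_2$, which is the definition of $\cP_3$ in \cite{LLQZ}. The matrix displayed there is the negative of this operator. This accounts for the different signs in the formula for the $t_0$-flow and in Theorem \ref{thm-refl} below. It has no effect on the tri-Hamiltonian property.
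\end{rmk}

\section{The tri-Hamiltonian structure}

We now show that Theorem \ref{thm-flows} forces the Jacobi identity. Denote the variables $P_n,Q_n$ $(n\in\mathbb{Z})$ collectively by $w^i$, and put $\p_i=\p/\p w^i$. We call a vector field $Z=\sum_iZ^i\p_i$ with $Z^i\in\cA$ \emph{finite} if only finitely many $Z^i$ are nonzero. It sends a local functional $H$ to the element $Z(H)=\sum_iZ^i\p_iH$ of $\cA$.

\begin{lem}\label{lem-Z}
If $Z$ is finite and $Z(\cH_k)=0$ for all $k\ge1$, then $Z=0$.
\end{lem}

\begin{proof}
Choose $N\geq1$ so that $Z$, including its coefficients, involves only sites $n$ with $|n|<N$. Let $A_n,B_n$ be the submatrices of $A,B$ with rows and columns in $[-N,n]$, and let $\Delta_n(z)=\det(zB_n-A_n)$. Since $\det B_n=1$, this is the characteristic polynomial of $B_n^{-1}A_n$. Expansion along the last row gives
\begin{equation}\label{three}
\Delta_n=(z+P_n)\Delta_{n-1}-zQ_n\Delta_{n-2}\quad(n>-N),\qquad \Delta_{-N-1}=1.
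\end{equation}

Let $n\ge N-1$, and make the substitution $Q_{-N}=Q_{n+1}=0$, which commutes with $Z$. With respect to the intervals $(-\infty,-N)$, $[-N,n]$, $(n,\infty)$, the matrices $B^{\pm1}$ become block diagonal, and $A$ is block upper triangular. So the middle diagonal block of $L^k$ becomes $(B_n^{-1}A_n)^k$, and the other two diagonal blocks contain no variable on which $Z$ acts. The hypothesis thus gives $Z\bigl(\tr(B_n^{-1}A_n)^k\bigr)=0$ for all $k\ge1$. By Newton's identities, $Z(\Delta_n)=0$.

We now descend from $n=N$ to $n=-N+1$. If $Z(\Delta_n)=Z(\Delta_{n-1})=0$, then by \eqref{three}
\[
Z(P_n)\,\Delta_{n-1}=z\,Z(Q_n\Delta_{n-2}).
\]
Setting $z=0$ gives $Z(P_n)=0$, because $\Delta_{n-1}(0)=P_{-N}\cdots P_{n-1}$. Thus $Z(Q_n\Delta_{n-2})=0$. As $\Delta_{n-2}$ is monic, we get $Z(Q_n)=0$ and then $Z(\Delta_{n-2})=0$, so the descent continues. Hence all components of $Z$ vanish.
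\end{proof}

A local antisymmetric $2\times2$ operator $\cP$, written as an infinite antisymmetric matrix $(\pi^{ij})$, defines vector fields and a bracket by
\[
Y_G=\sum_{i,j}\pi^{ij}(\p_jG)\,\p_i,\qquad \{F,G\}=Y_G(F).
\]
For a local functional $G$, the field $Y_G$ is the flow $\cP\nabla G$. The operator is Hamiltonian if the Jacobi tensor
\[
T^{ijl}=\{w^i,\{w^j,w^l\}\}+\{w^j,\{w^l,w^i\}\}+\{w^l,\{w^i,w^j\}\}
\]
vanishes. By locality, $T^{ijl}=0$ unless the three sites lie within a bounded distance of each other. Whether or not $\cP$ is Hamiltonian, we have
\begin{equation}\label{jac}
\sum_{i,j}T^{ijl}\,\p_iF\,\p_jG=\bigl([Y_F,Y_G]+Y_{\{F,G\}}\bigr)(w^l).
\end{equation}
Indeed, for $F,G\in\cA$ the right-hand side is the cyclic sum of $\{F,\{G,w^l\}\}$, in which the second derivatives of $F$ and $G$ cancel by antisymmetry. The formula extends to local functionals, since for fixed $l$ only finitely many of their summands contribute to either side.

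\begin{thm}\label{thm-tri}
For all constants $\kappa_1,\kappa_2,\kappa_3$ the operator $\cP=\kappa_1\cP_1+\kappa_2\cP_2+\kappa_3\cP_3$ is Hamiltonian. Thus $(\cP_1,\cP_2,\cP_3)$ is a local tri-Hamiltonian structure of the Ablowitz-Ladik hierarchy.
\end{thm}

\begin{proof}
By \eqref{lenard} and the antisymmetry of $\cP_1$, and then of $\cP_2$,
\[
V_m(\cH_k)=-V_{k-1}(\cH_{m+1})=V_{m+1}(\cH_{k-1}).
\]
So the local functional $V_m(\cH_k)$ depends only on $k+m$, and it vanishes because $V_0=0$. In the variables $\log P,\log Q$ the operator $\cP_2$ becomes
\begin{equation}\label{C}
C=\begin{pmatrix}0&\Lm-1\\ 1-\Lm^{-1}&\Lm-\Lm^{-1}\end{pmatrix}.
\end{equation}
This has constant coefficients, so the Jacobi tensor of $\cP_2$ is zero. Formula \eqref{jac} for $\cP_2$, with $F=\cH_k$ and $G=\cH_m$, now shows that $[V_k,V_m]=0$.

For the operator $\cP$ we have $Y_{\cH_k}=\kappa_1V_{k-1}+\kappa_2V_k+\kappa_3V_{k+1}$. These fields commute and preserve every $\cH_m$. By \eqref{jac}, the Jacobi tensor of $\cP$ therefore satisfies
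\[
\sum_{i,j}T^{ijl}\,\p_i\cH_k\,\p_j\cH_m=0\qquad\text{for all }k,m,l.
\]
For fixed $l$ only finitely many $T^{ijl}$ are nonzero. Lemma \ref{lem-Z}, applied to the finite field with components $Z^i=\sum_jT^{ijl}\p_j\cH_m$, gives $\sum_jT^{ijl}\p_j\cH_m=0$ for all $i,l,m$. A second application, to the finite field $\sum_jT^{ijl}\p_j$, gives $T^{ijl}=0$.
\end{proof}

\begin{rmk}
In \cite{LLQZ} the theorem is stated after the interpolation $P_n=P(x+n\ve)$, $Q_n=Q(x+n\ve)$, $\Lm=e^{\ve\p_x}$. This substitution commutes with taking adjoints and variational derivatives. The Schouten bracket of the interpolated operator with itself is therefore a constant multiple of $\int\sum T^{ijl}\theta_i\theta_j\theta_l\,dx$, where $\theta_i$ is the odd variable dual to $w^i$ and $l$ runs over the two indices at the site $0$. So the theorem holds in that setting as well.
\end{rmk}

\section{Central invariants and the dispersionless limit}

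In this section $\Lm=e^{\ve\p_x}$, and each $\cP_a$ is divided by $\ve$. Let $\sigma_{a,s}(P,Q)$ be the coefficient of $\ve^s\p_x^{s+1}$ in $\ve^{-1}\cP_a$. These matrices transform as tensors under changes of the coordinates $P,Q$. The matrix $g_a=\sigma_{a,0}$ is symmetric, and $\sigma_{a,1}$ is antisymmetric. The \emph{symbol}
\[
\sigma_a(\xi)=\sum_{s\ge0}\sigma_{a,s}\,\xi^s
\]
is obtained from the difference operator $\cP_a$ by treating $P,Q$ as constants, replacing $\Lm$ by $e^\xi$ and dividing by $\xi$.

The canonical coordinates $\lm^1,\lm^2$ of a semisimple pair $(\cP_a,\cP_b)$ are the roots of $\det(g_b-\lm g_a)$. In these coordinates $g_a^{ij}=\delta^{ij}f^i$ and $g_b^{ij}=\delta^{ij}\lm^if^i$, and the central invariants \cite{LZ05, DLZ06} are
\begin{equation}\label{ci}
c_i=\frac1{3(f^i)^2}\left(\sigma^{ii}_{b,2}-\lm^i\sigma^{ii}_{a,2}
+\frac{(\sigma^{ji}_{b,1}-\lm^i\sigma^{ji}_{a,1})^2}{f^j(\lm^j-\lm^i)}\right),\qquad\{i,j\}=\{1,2\}.
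\end{equation}
We use the following known reformulation of this definition \cite{DLZ08, FL}.

\begin{lem}\label{lem-root}
The root $\lm^i(\xi)$ of $\det\bigl(\sigma_b(\xi)-\lm\sigma_a(\xi)\bigr)$ with $\lm^i(0)=\lm^i$ satisfies
\[
\lm^i(\xi)=\lm^i+3f^ic_i\,\xi^2+O(\xi^3).
\]
\end{lem}

\begin{proof}
Write $\Omega=\sigma_b-\lm^i(\xi)\sigma_a$ in canonical coordinates. Since $\sigma_{a,1}$ and $\sigma_{b,1}$ are antisymmetric, the equation $\Omega^{ii}=\Omega^{ij}\Omega^{ji}/\Omega^{jj}$ reads
\[
f^i\bigl(\lm^i-\lm^i(\xi)\bigr)+(\sigma^{ii}_{b,2}-\lm^i\sigma^{ii}_{a,2})\,\xi^2
=-\frac{(\sigma^{ji}_{b,1}-\lm^i\sigma^{ji}_{a,1})^2}{f^j(\lm^j-\lm^i)}\,\xi^2+O(\xi^3).
\]
Now compare with \eqref{ci}.
\end{proof}

We work where $PQ(Q-P)\ne0$, and for $\{a,b\}=\{1,3\}$ we also assume $P\ne2Q$. Put
\[
z_{1,2}=\bigl(\sqrt Q\pm\sqrt{Q-P}\,\bigr)^2 .
\]

\begin{thm}\label{thm-ci}
For $a\ne b$ the bihamiltonian structure $(\cP_a,\cP_b)$ is semisimple, with canonical coordinates and central invariants
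\[
\lm^i=z_i^{\,b-a},\qquad c_i=\frac{z_i^{\,2-b}}{24\,(b-a)},\qquad i=1,2.
\]
In terms of the canonical coordinates of each pair, the invariants are as follows:
\begin{center}
\begin{tabular}{ccccccc}
\toprule
&$(\cP_1,\cP_2)$&$(\cP_2,\cP_1)$&$(\cP_1,\cP_3)$&$(\cP_3,\cP_1)$&$(\cP_2,\cP_3)$&$(\cP_3,\cP_2)$\\
\midrule
$c_i$&$\frac1{24}$&$-\frac1{24\lm^i}$&$-\frac1{48\sqrt{\lm^i}}$&$-\frac1{48\sqrt{\lm^i}}$&$\frac1{24\lm^i}$&$-\frac1{24}$\\
\bottomrule
\end{tabular}
\end{center}
The branch of the square root is $\sqrt{\lm^i}=-z_i$ for $(\cP_1,\cP_3)$ and $\sqrt{\lm^i}=1/z_i$ for $(\cP_3,\cP_1)$.
\end{thm}

\begin{proof}
By \eqref{fact} we have $\sigma_a=\sigma_1R^{a-1}$, where
\[
R(\xi)=\begin{pmatrix}-P&-(1+e^{\xi})Q\\ (1+e^{-\xi})P&\ 4Q\cosh^2(\xi/2)-P\end{pmatrix}
\]
is the value of $\cU^{-1}\cW$ for constant $P,Q$ and $\Lm=e^\xi$. Its characteristic polynomial is
\[
(z+P)^2-4zQ\cosh^2(\xi/2).
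\]
For $\xi=0$ the roots are $z_1,z_2$, and the only effect of $\xi$ is to rescale $Q$. So the eigenvalues are
\begin{equation}\label{zxi}
z_i(\xi)=z_i+\tfrac14\,Q\,\p_Qz_i\;\xi^2+O(\xi^4),
\end{equation}
and the roots of $\det(\sigma_b-\lm\sigma_a)$ are $z_i(\xi)^{b-a}$.

Write $z_i=(\alpha+\beta)^2$ with $\alpha=\sqrt Q$ and $\beta=\pm\sqrt{Q-P}$. Then
\[
(\p_Pz_i,\ \p_Qz_i)=\frac{\alpha+\beta}{\alpha\beta}\,(-\alpha,\ \alpha+\beta),
\]
and this vector, taken as a column, is an eigenvector of $R(0)$ with eigenvalue $z_i$. Hence $z_1,z_2$ are coordinates in which all the symmetric forms $g_a=g_1R(0)^{a-1}$ are diagonal. Since $g_1=-Q\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$, we find
\[
g_a(dz_i,dz_i)=-2Qz_i^{\,a-1}\,\p_Pz_i\,(\p_Pz_i+\p_Qz_i)=2z_i^{\,a-1}Q\,\p_Qz_i .
\]
Put $\mu_i=d\lm^i/dz_i=(b-a)z_i^{\,b-a-1}$. The last formula gives $f^i=2\mu_i^2z_i^{\,a-1}Q\,\p_Qz_i$, while \eqref{zxi} and Lemma \ref{lem-root} give $3f^ic_i=\frac14\mu_iQ\,\p_Qz_i$. Therefore $c_i=1/(24\mu_iz_i^{\,a-1})$, as claimed.
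\end{proof}

The generalized Frobenius manifold of \cite{BCR} has the flat metric $\eta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and its potential and Euler field are
\[
F=\tfrac12(v^1)^2v^2+v^1e^{v^2}+\tfrac12(v^1)^2\log v^1,\qquad E=v^1\frac{\p}{\p v^1}+\frac{\p}{\p v^2}.
\]
Its bihamiltonian structure is the pair of operators of hydrodynamic type whose metrics are $\eta$ and the intersection form $\eta\,E(\operatorname{Hess}F)\,\eta$.

\begin{prop}
In the coordinates $v^1=Q-P$, $v^2=\log Q$, this bihamiltonian structure is the dispersionless limit of $(\cP_1,\cP_2)$.
\end{prop}

\begin{proof}
A Hamiltonian operator of hydrodynamic type with nondegenerate metric is determined by that metric \cite{DN}. In the coordinates $v^1,v^2$, the tensors $g_1=-Q\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$ and $g_2=Q\left(\begin{smallmatrix}0&P\\P&2Q\end{smallmatrix}\right)$ become $\eta$ and
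\[
\begin{pmatrix}2v^1e^{v^2}&v^1+e^{v^2}\\ v^1+e^{v^2}&2\end{pmatrix}=\eta\,E(\operatorname{Hess}F)\,\eta .\qedhere
\]
\end{proof}

\section{Relation between the first and third structures}

Lemma \ref{lem-Z} also gives the symmetry found in \cite[Secs.\,6,\,7]{LLQZ}, without any computation involving $\cP_3$. We return to the lattice, and denote by a hat the result of replacing $P,Q,\Lm$ by
\begin{equation}\label{hat}
\hat P=\frac1P,\qquad \hat Q=\frac{Q^+}{PP^+},\qquad \hat\Lm=\Lm^{-1}.
\end{equation}
This substitution is an involution, so the change of variables and its inverse are both local.

\begin{thm}\label{thm-refl}
The change of variables $(P,Q)\mapsto(\hat P,\hat Q)$ takes $V_k$ to $-\hat V_{-k}$, and so exchanges the flows $\frac{\p}{\p t_k}$ and $\frac{\p}{\p s_k}$. It takes $(\cP_1,\cP_2,\cP_3)$ to $(\hat\cP_3,\hat\cP_2,\hat\cP_1)$.
\end{thm}

\begin{proof}
Let $\rho$ be an invertible diagonal matrix over the fraction field of $\cA$ with $\rho/\rho^-=Q/P$. Then
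\[
\hat A=-(P\rho)^{-1}B\rho,\qquad \hat B=-(P\rho)^{-1}A\rho .
\]
So $\hat L=\rho^{-1}M\rho$ and $\hat M=\rho^{-1}L\rho$, and $\hat\cH_k=-\cH_{-k}$ for all $k$, the case $k=0$ being clear from \eqref{hat}. In logarithmic variables the change is linear, with matrix $J=\left(\begin{smallmatrix}-1&0\\-1-\Lm&\Lm\end{smallmatrix}\right)$, and by \eqref{C}
\[
JCJ^*=\begin{pmatrix}0&1-\Lm\\ \Lm-1&0\end{pmatrix}\begin{pmatrix}-1&-1-\Lm^{-1}\\0&\Lm^{-1}\end{pmatrix}=\hat C .
\]
Thus $\cP_2$ goes to $\hat\cP_2$, and $V_k=\cP_2\nabla\cH_k$ goes to $-\hat V_{-k}$. By Theorem \ref{thm-flows}, the brackets defined by $\cP_a$ and $\hat\cP_{4-a}$ now assign the same vector field $V_{k+a-2}$ to $\cH_k$. Each row of the difference of their matrices, written in the variables $w^i$, is therefore a finite vector field that annihilates all $\cH_k$. It is zero by Lemma \ref{lem-Z}.
\end{proof}

\section{Conclusion}

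The tri-Hamiltonian structure of \cite{LLQZ} and its central invariants have been derived from the recursion $\cU\nabla\cH_{k+1}=\cW\nabla\cH_k$ and Lemma \ref{lem-Z}. The only Jacobi identity checked directly was that of an operator with constant coefficients.

The proof of Theorem \ref{thm-tri} shows slightly more. Every local antisymmetric operator that maps each $\nabla\cH_k$, $k\ge1$, to a linear combination of the flows $V_m$ with constant coefficients is Hamiltonian. The same holds for any lattice hierarchy of commuting flows whose conserved functionals have the property in Lemma \ref{lem-Z}. It would be interesting to adapt the argument to the rational reductions of the 2D Toda hierarchy studied in \cite{QZ, ZZL}. Their second Hamiltonian operators are in general rational in $\Lm$, so a stronger form of the lemma would be needed.

\end{document}
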